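\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\Large\bfseries Ricci curvature and the sharp waist inequality in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A positive lower bound on Ricci curvature gives a sharp lower bound for the volume of a minimal hypersurface, relative to the ambient volume. We prove that the same is true in codimension two when the sectional curvature is sufficiently pinched. If a closed $n$-manifold has $\Ric\geq n-1$ and $\sec\leq 1+\delta_n$, then every closed minimal submanifold of codimension two has at least $(n-1)/2\pi$ times the ambient volume, and the same bound holds for the min-max width. The constant is that of the round sphere, with no loss in $\delta_n$, and equality forces a warped product structure. In every codimension from $3$ to $n-2$ the corresponding statement is false for metrics arbitrarily close to the round one. We do not settle whether the bound for the width holds without pinching.
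\end{abstract}

\section*{Introduction}

Suppose that $M$ is a closed connected Riemannian manifold of dimension $n\geq 3$ and that $N$ is a closed minimal submanifold of codimension $k$. Writing $|\cdot|$ for volume, we are interested in the inequality
\begin{equation}\label{eq:problem}
\frac{|N|}{|M|}\geq\frac{|\Sph^{n-k}|}{|\Sph^n|}.
\end{equation}
Heintze and Karcher proved in \cite{HK} that it holds if $\sec\geq 1$, and that for $k=1$ it is enough to assume $\Ric\geq n-1$. The latter estimate also underlies the L\'evy--Gromov isoperimetric inequality \cite{GromovLevy}. When applied to the minimal varieties of Almgren's min-max theory \cite{Almgren}, a bound of this kind shows that every sweepout of $M$ by cycles of codimension $k$ contains a large cycle. This is the volume form of the waist inequality studied by Gromov in \cite{GromovFilling,GromovWaist} (see also \cite{Guth}).

The problem considered here is whether Ricci curvature gives the sharp constant when $k\geq 2$. The closest earlier results replace sectional curvature by intermediate Ricci curvatures, as in the work of Chahine \cite{Chahine} and of Kwong, Lee and Ricci \cite{KLR}. They rest on estimates for the Jacobian of the normal exponential map, which the Ricci curvature alone does not control sharply. Anderson's examples \cite{Anderson} of short closed geodesics show that some further hypothesis is needed in general. We know of no earlier theorem which obtains the constant in \eqref{eq:problem} from the Ricci curvature for any $2\leq k\leq n-1$.

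We answer the question for sufficiently pinched metrics, when $k=2$ and when $3\leq k\leq n-2$. Theorem \ref{th:main} states that there is $\delta_n>0$ such that, if $\Ric\geq n-1$ and $\sec\leq 1+\delta_n$, then
\begin{equation}\label{eq:main}
2\pi|N|\geq(n-1)|M|
\end{equation}
in codimension two. This is exactly \eqref{eq:problem}. Singular $N$ are allowed, so the sharp waist inequality follows in Corollary \ref{cor:width}. Theorem \ref{th:higher} shows that for $3\leq k\leq n-2$ both statements fail arbitrarily near the round metric. For minimal submanifolds the upper curvature bound cannot be dropped, by Example \ref{ex:cp}. For the width it may be unnecessary, but we have not proved this, and our $\delta_n$ is not explicit.

Instead of filling $M$ with geodesics normal to $N$, we fill it with a loop of hypersurfaces of constant mean curvature, all bounded by $N$. In Section \ref{se:books} this gives a formula for $2\pi|N|-(n-1)|M|$ with only one negative term, the integral of the squared mean curvature. The hypersurfaces are constructed in Section \ref{se:round}. The positive terms in the formula have no useful lower bound in terms of the size of the perturbation, so a Taylor expansion about the round metric does not suffice. In Section \ref{se:volume} we bound the negative term by the positive terms themselves, testing the Codazzi and Bianchi identities against functions of the distance to $N$.

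\section{Open Books}\label{se:books}

This section contains an identity which needs no curvature assumption. It is a version, for a foliation singular along $N$, of Yano's integral formula \cite{Yano}. For Einstein metrics with a circle symmetry, identities of this type go back to Gibbons and Hawking \cite{GH}.

\subsection{Definitions}

Suppose that $N$ is a closed embedded submanifold of $M$ of codimension two. By an \emph{open book} with binding $N$ we mean a smooth map $X:\Sph^1\times P\to M$, where $\Sph^1=\R/2\pi\mathbb{Z}$ and $P$ is a compact connected $(n-1)$-manifold with boundary, such that:
\begin{description}
\item[(B1)] each $X_\theta$ is an embedding, its restriction to $\partial P$ is a diffeomorphism onto $N$ independent of $\theta$, and $X$ maps $\Sph^1\times\operatorname{int}P$ diffeomorphically onto $M\setminus N$;
\item[(B2)] each \emph{page} $P_\theta:=X_\theta(P)$ has constant mean curvature $H(\theta)$;
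\item[(B3)] at each point of $N$, the unit normal of $P_\theta$ winds once around the unit normal circle of $N$.
\end{description}
We choose the unit normal $\nu$ so that $f:=\langle\partial_\theta X,\nu\rangle$ is positive in the interior, and set $\II(v,w):=\langle\nabla_v\nu,w\rangle$ and $H=\tr\II$. The outward conormal of a page is denoted by $\eta$ and its Laplacian by $\triangle$. We regard $\nu$, $f$, $\II$ and $H$ also as objects on $M\setminus N$. The volume element of $M$ is the product of $f\,d\theta$ with that of the page. Since $H$ is constant on each page and the boundary is fixed, the usual variation formulae read
\begin{equation}\label{eq:variation}
\frac{d}{d\theta}|P_\theta|=H\int_{P_\theta}f,\qquad
H'=-\triangle f-\left(\Ric(\nu,\nu)+|\II|^2\right)f.
\end{equation}

\subsection{An Integral Formula}

\begin{proposition}\label{prop:identity}
Suppose that $N$ is the binding of an open book. Then
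\begin{equation*}
2\pi|N|=\int_M\left(\Ric(\nu,\nu)+|\II|^2-H^2\right).
\end{equation*}
\end{proposition}

\begin{proof}
On $N$ the velocity $\partial_\theta X$ vanishes, so $\partial_\theta\nu=-\nabla f=-(\partial_\eta f)\eta$ there. Thus $-\partial_\eta f\geq0$ is the angular speed of $\nu$ in the normal plane, and by (B3) its integral over $\Sph^1$ is $2\pi$. Integrating the second equation of \eqref{eq:variation} over $P_\theta$ and then over $\theta$ gives
\begin{equation*}
\int_0^{2\pi}|P_\theta|H'\,d\theta=2\pi|N|-\int_M\left(\Ric(\nu,\nu)+|\II|^2\right).
\end{equation*}
By parts, and by the first equation of \eqref{eq:variation}, the left-hand side equals $-\int_MH^2$.
\end{proof}

\begin{example}\label{ex:static}
Suppose that the metric is a warped product $g_P+\psi^2d\theta^2$ which closes up smoothly along $N=\{\psi=0\}$, and that $\triangle\psi=-(n-1)\psi$. The pages are then totally geodesic and $\Ric(\nu,\nu)=n-1$, so \eqref{eq:main} holds with equality. The round sphere is of this form, with $N$ a great sphere and $P$ a hemisphere, and we recover the relation $2\pi|\Sph^{n-2}|=(n-1)|\Sph^n|$.
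\end{example}

\section{Almost Round Manifolds}\label{se:round}

We now show that a minimal variety for which \eqref{eq:main} is in doubt is the binding of an open book. In this section and in Subsection \ref{ss:mean}, $M_j$ is a sequence of closed simply connected $n$-manifolds and $V_j$ is a nonzero stationary integral $(n-2)$-varifold in $M_j$, of mass $|V_j|$, such that
\begin{equation}\label{eq:standing}
\Ric\geq n-1,\qquad\sec\leq1+\delta_j,\qquad\delta_j\to0,\qquad2\pi|V_j|\leq(n-1)|M_j|.
\end{equation}
The first two conditions imply $\sec\geq1-(n-2)\delta_j$. We pass to subsequences freely and always take $j$ large. For the convergence theory of manifolds we rely on \cite{Petersen}, and for varifolds on \cite{Allard,Simon}.

\subsection{Compactness}

Write points of $\Sph^n\subset\mathbb{C}\times\R^{n-1}$ as $(z,y)$, denote the round metric by $g_0$ and let $N:=\{z=0\}$.

\begin{lemma}\label{lem:compact}
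We may assume that $M_j=(\Sph^n,g_j)$, where the $g_j$ are smooth and converge to $g_0$ in $C^{1,1/2}$, and that $V_j$ is $N$ with multiplicity one.
\end{lemma}

\begin{proof}
By Klingenberg's injectivity radius estimate, Myers' theorem and the Cheeger--Gromov convergence theorem, we may assume that $M_j=(\Sph^n,g_j)$ with $g_j\to g_0$ in $C^{1,\alpha}$ for every $\alpha<1$. Then $\limsup|V_j|\leq|\Sph^{n-2}|$, so the $V_j$ converge to a varifold $V$, which is stationary for $g_0$. By Hessian comparison, the monotonicity formula holds for $V_j$ at scales up to $1$ with constants depending only on $n$. Hence the supports converge, and $V$ is nonzero with density at least $1$ on its support.

The cone over $V$ in $\R^{n+1}$ is stationary and has density at most $1$ at infinity. The monotonicity formula about each point of its support is therefore an equality, so the cone is a plane of multiplicity one. After a rotation, $V=N$. By monotonicity again, for each $\zeta>0$ there is a scale below which all density ratios of $V_j$ are at most $1+\zeta$, for all large $j$. Allard's regularity theorem, applied to each smooth metric $g_j$, shows that $V_j$ is a smooth embedded minimal submanifold $N_j$ of multiplicity one.

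The second fundamental forms of the $N_j$ are uniformly bounded, by the blow-up argument of \cite{White05}. Indeed, otherwise we rescale about a point of largest curvature so that this curvature becomes $1$. The rescaled metrics converge in $C^{1,\alpha}$ to the Euclidean one, and by the Schauder estimates the submanifolds converge locally in $C^2$. The limit is a complete minimal submanifold of $\R^n$ which is not flat but has density ratios at most $1$, which is impossible.

The Schauder estimates now show that $N_j$ is a normal graph over $N$ tending to zero in $C^{2,\alpha}$ for every $\alpha<1$. Cutting off the graph functions gives smooth diffeomorphisms which take $N$ to $N_j$ and tend to the identity in $C^{2,\alpha}$. We pull back by these.
\end{proof}

From now on we omit the index $j$. The letter $C$ and the constants in $O(\cdot)$ are independent of $j$. We write $\eps$ for a positive sequence tending to zero, which may be enlarged finitely many times. To begin with it dominates $\delta_j$ and $\|g-g_0\|_{C^{1,1/2}}$. Let $A$ be the second fundamental form of $N$ and set
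\begin{equation*}
T:=\Ric-(n-1)g,\qquad a:=\max_N|A|.
\end{equation*}
Then $0\leq T\leq C\eps g$ and $a\leq C\eps$.

\subsection{The Distance Function}

Let $r$ be the distance to $N$. For the round metric $\sin r=|z|$, and off $N$ we have
\begin{equation*}
\Hess|z|=-|z|g_0+|z|^{-1}\tau_0\otimes\tau_0,\qquad\tau_0:=(iz/|z|,0).
\end{equation*}
We need a version of this for $g$, with an error which near $N$ is controlled by $a$.

\begin{lemma}\label{lem:phi}
There are a smooth function $\phi$ and a measurable unit vector field $\tau$ on $M\setminus N$ such that $C^{-1}|z|\leq\phi\leq C|z|$, $|\nabla\phi|\leq C$ and
\begin{equation}\label{eq:hess}
\Hess\phi=-\phi g+\phi^{-1}\tau\otimes\tau+O(a+\eps\phi).
\end{equation}
Where $r\leq1/2$ we have $\phi=\sin r$, and $\tau$ is the parallel transport, along the shortest geodesic from $N$, of a unit vector orthogonal to $N$ and to that geodesic. Up to sign, $\tau\to\tau_0$ uniformly on compact subsets of $\Sph^n\setminus N$.
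\end{lemma}

\begin{proof}
Along a geodesic normal to $N$ choose a parallel orthonormal frame $e_1,\ldots,e_{n-2},\tau$ of its normal space, with the $e_l$ initially tangent to $N$. In this frame the Jacobi equation is $J''+(I+O(\eps))J=0$. For $r\leq5/4$, the Jacobi fields defining the differential of the normal exponential map therefore satisfy
\begin{align*}
J_l&=(\cos r)e_l+(\sin r)Se_l+O(\eps r^2),&J_l'&=-(\sin r)e_l+O(a+\eps r),\\
J_\tau&=(\sin r)\tau+O(\eps r^3),&J_\tau'&=(\cos r)\tau+O(\eps r^2),
\end{align*}
where the shape operator $S$ has norm at most $a$ and preserves the span of the $e_l$. In particular there are no focal points in this range. The Christoffel symbols converge uniformly, and so do geodesics and parallel transport. The normal exponential map is thus a local diffeomorphism uniformly close to the round one, and by degree it is injective for $r\leq1$. There $\Hess r$ sends each of these fields to its derivative, which gives
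\begin{equation*}
\Hess r=(\cot r)\,\tau\otimes\tau-(\tan r)\sum_le_l\otimes e_l+O(a+\eps r).
\end{equation*}
This is \eqref{eq:hess} for the function $\sin r$. It also shows that $\sin r\to|z|$ in $C^2$ on the region $1/2\leq r\leq1$. Within that region we interpolate between $\sin r$ and $|z|$ using a fixed cut-off function. For $r>1/2$ we redefine $\tau$ to be $\tau_0/|\tau_0|$.
\end{proof}

Since $\phi$ is comparable to $|z|$, for $0<\ell\leq1/2$ we have
\begin{equation}\label{eq:integrals}
|\{\phi\leq\ell\}|\leq C\ell^2,\qquad\int_{\{\phi\leq\ell\}}\frac1\phi\leq C\ell,\qquad\int_M\frac1\phi\leq C,\qquad\int_{\{\phi>\ell\}}\frac1{\phi^2}\leq C\log\frac1\ell.
\end{equation}

\subsection{Construction of the Pages}

A round hemisphere has a Jacobi field which vanishes on its boundary, so we cannot expect to deform all the hemispheres to minimal pages. Allowing constant mean curvature removes the obstruction. Reductions of this kind are familiar from \cite{White91} and \cite{BBN}.

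\begin{lemma}\label{lem:pages}
The submanifold $N$ is the binding of an open book whose pages converge in $C^{2,1/2}$, uniformly in $\theta$, to the round hemispheres bounded by $N$. Moreover
\begin{equation*}
\|\II\|_{C^{0,1/2}(P_\theta)}\leq C\eps,\qquad C^{-1}\phi\leq f\leq C\phi,\qquad|\partial_\eta f|\leq2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $P:=\{(\rho,y)\in\Sph^{n-1}:\rho\geq0\}$ and let $\mathcal B$ be the space of $u\in C^{2,1/2}(P)$ with $u|_{\partial P}=0$ and $\int_Pu\rho=0$. Consider the graphs
\begin{equation*}
X_{\theta,u}(\rho,y):=\frac{\left(e^{i\theta}(\rho+iu),y\right)}{\sqrt{1+u^2}}
\end{equation*}
and denote by $\mathcal H(t,\theta,u)$ their mean curvature in the metric $g^t:=(1-t)g_0+tg$, for $0\leq t\leq1$. The covariant curvature tensor is a linear expression in the second derivatives of the metric, with constant coefficients, plus terms of lower order. Hence the Ricci tensor of $g^t$ is within $C\eps$ of $(n-1)g^t$.

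The linearization of $\mathcal H(0,\theta,\cdot)$ at $u=0$ is $L:=-\triangle-(n-1)$ on the round hemisphere. Its Dirichlet kernel is spanned by $\rho$, and $\int_P\rho\neq0$. So $(u,\lambda)\mapsto Lu-\lambda$ is an isomorphism from $\mathcal B\times\R$ to $C^{0,1/2}(P)$. For $\|u\|\leq1$ we have
\begin{equation*}
\|\mathcal H(t,\theta,u)-Lu\|_{C^{0,1/2}}\leq C\left(\|u\|^2+t\eps\right).
\end{equation*}
Consequently there is a fixed $c_0>0$ such that every solution of $\mathcal H(t,\theta,u)=\lambda$ with $\|u\|\leq c_0$ satisfies $\|u\|+|\lambda|\leq Ct\eps$. Let $\mathcal S$ be the set of these solutions $(t,\theta,u,\lambda)$. Since $g$ is smooth, elliptic regularity shows that they are smooth and that $\mathcal S$ is compact.

At a point of $\mathcal S$, the derivative of $\mathcal H-\lambda$ in $(u,\lambda)$ is $(w,\mu)\mapsto\mathcal J(\kappa w)-\mu$. Here $\mathcal J=-\triangle-\Ric(\nu,\nu)-|\II|^2$ is the Jacobi operator of the graph, and $\kappa=\langle\partial_uX,\nu\rangle$ is smooth and uniformly close to $1$. The coefficients of $\mathcal J$ converge uniformly to those of $L$. It follows that
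\begin{equation}\label{eq:iso}
(v,\mu)\mapsto\left(\mathcal Jv-\mu,\ \int_Pv\rho/\kappa\right)
\end{equation}
is an isomorphism from $(W^{2,2n}\cap W^{1,2n}_0)\times\R$ to $L^{2n}\times\R$, whose inverse converges to that of the round case. The derivative is thus injective and, being Fredholm of index zero, invertible. By the implicit function theorem and compactness, $\mathcal S\to[0,1]\times\Sph^1$ is a covering map. It has one sheet, since $u=0$ when $t=0$. Taking $t=1$ we obtain a smooth loop $u_\theta$, and we set $X_\theta:=X_{\theta,u_\theta}$. The bound on $\|u_\theta\|$ gives the convergence of the pages and the estimate for $\II$.

The function $f$ is the sum of $\kappa\,\partial_\theta u_\theta$ and the normal component of the rotation field $(iz,0)$. The latter converges uniformly to $\rho$, so $\int_Pf\rho/\kappa\to\int_P\rho^2$. Since $\mathcal Jf-H'=0$, the isomorphism \eqref{eq:iso} shows that $f\to\rho$ in $W^{2,2n}$, and hence in $C^1$, uniformly in $\theta$. Both functions vanish on $\partial P$ and $\phi\circ X_\theta$ is comparable to $\rho$, so the estimates for $f$ follow.

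Finally, $X$ is a proper local diffeomorphism from $\Sph^1\times\operatorname{int}P$ to $M\setminus N$, and hence a covering map. The argument of $z$ winds once with $\theta$, so this covering is a diffeomorphism. Condition (B3) holds because $\nu$ is uniformly close to $(ie^{i\theta},0)$.
\end{proof}

Denote by $Z$ the component of $\nabla\phi$ tangent to the pages.

\begin{lemma}\label{lem:restrict}
We have $\tau=\pm\nu+O(\phi)$, $\nabla\phi=Z+O(\phi)$ and $|Z|=1+O(\phi)$. On each page, $Z$ extends continuously to $-\eta$ on the boundary and
\begin{equation}\label{eq:pagehess}
\Hess_{P_\theta}\phi=-\phi g+E,\qquad|E|\leq C\left(a+\eps\phi^{1/2}\right).
\end{equation}
\end{lemma}

\begin{proof}
The first three estimates only need proof near $N$. Let $x\in P_\theta$ have nearest point $x_0\in N$, and let $\xi$ be the initial direction of the geodesic from $x_0$ to $x$. In a fixed chart, $x=x_0+r\xi+O(r^2)$. The page is bounded in $C^2$ and contains both points, so $\langle\xi,\nu(x_0)\rangle=O(r)$. Since $\nu(x_0)$ and $\eta(x_0)$ span the normal plane of $N$, this means that $\xi=-\eta(x_0)+O(r)$. The vectors $\nu$, $\tau$ and $\nabla r$ change by $O(r)$ between $x_0$ and $x$. This proves the three estimates and the boundary value of $Z$.

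Next, $\Hess_{P_\theta}\phi$ is the restriction of $\Hess\phi$ minus $\langle\nabla\phi,\nu\rangle\II$, and the last term is $O(\eps\phi)$. The tangential part $\tau^\top$ of $\tau$ is $O(\phi)$ and tends to zero uniformly on compact subsets of $\Sph^n\setminus N$. Hence $\phi^{-3/2}|\tau^\top|^2\to0$ uniformly. After enlarging $\eps$, \eqref{eq:pagehess} follows from \eqref{eq:hess}.
\end{proof}

\section{Volume Estimates}\label{se:volume}

We can now compare the terms in Proposition \ref{prop:identity}. We then deduce the theorem in codimension two, and show that it does not extend further.

\subsection{Mean Curvature of the Pages}\label{ss:mean}

We keep the setting of Section \ref{se:round} and define
\begin{equation*}
q(\theta):=\int_{P_\theta}\left(T(\nu,\nu)+|\II|^2\right)f,\qquad Q:=\int_0^{2\pi}q\,d\theta=\int_M\left(T(\nu,\nu)+|\II|^2\right).
\end{equation*}
Then $0\leq Q\leq C\eps$, and Proposition \ref{prop:identity} says that
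\begin{equation}\label{eq:deficit}
2\pi|N|-(n-1)|M|=Q-\int_MH^2.
\end{equation}

\begin{proposition}\label{prop:absorb}
For all large $j$ we have $\int_MH^2\leq Q/2$.
\end{proposition}

The proof requires three lemmas. The first bounds $H$ by a multiple of $Q^{1/2}$. The other two control quantities which are concentrated near the binding.

\begin{lemma}\label{lem:sup}
We have $\max|H|\leq CQ^{1/2}$.
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)$ be the first Dirichlet eigenvalue of $-\triangle$ on $P_\theta$ and let $\psi>0$ be its eigenfunction, normalized in $L^2$. The metrics of the pages converge in $C^{1,1/2}$, so $\psi$ converges in $C^1$ to a positive multiple of $\rho$. The derivative in $\theta$ of the induced metric is $2f\II$, up to a Lie derivative along a field vanishing on the boundary, which does not affect $\Lambda$. Therefore
\begin{equation*}
|\Lambda'|=\left|\int_{P_\theta}f\left(H\left(|\nabla\psi|^2-\Lambda\psi^2\right)-2\II(\nabla\psi,\nabla\psi)\right)\right|\leq Cq^{1/2},
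\end{equation*}
and the oscillation of $\Lambda$ is at most $CQ^{1/2}$. Multiplying the second equation of \eqref{eq:variation} by $\psi$ and integrating gives
\begin{equation}\label{eq:Hprime}
H'=\omega\,(\Lambda-n+1)+O(q),\qquad\omega:=\frac{\int_{P_\theta}f\psi}{\int_{P_\theta}\psi}\in[C^{-1},C].
\end{equation}
Since $H$ is periodic, integrating \eqref{eq:Hprime} shows that $|\Lambda-n+1|\leq CQ$ for some $\theta$. Thus $|\Lambda-n+1|\leq CQ^{1/2}$ for all $\theta$, and \eqref{eq:Hprime} gives $\int|H'|\,d\theta\leq CQ^{1/2}$. The lemma follows because $H$ vanishes where $|P_\theta|$ is largest.
\end{proof}

\begin{lemma}\label{lem:a}
We have $a^{2n+2}\leq CQ$.
\end{lemma}

\begin{proof}
Choose $x\in N$ with $|A(x)|=a$. On the normal plane at $x$, the quadratic form $\xi\mapsto|\langle A,\xi\rangle|^2$ is nonnegative with trace $a^2$. It is therefore at least $a^2/4$ on half of the unit circle. The normal $\nu$ goes round this circle with speed at most $2$, and $\II=-\langle A,\nu\rangle$ on $T_xN$. So $|\II(x)|\geq a/2$ for a set of $\theta$ of measure at least $\pi/2$. For these $\theta$, the H\"older estimate of Lemma \ref{lem:pages} gives $|\II|\geq a/4$ within distance $a^2/16$ of $x$ in $P_\theta$. The integral of $f$ over this half-ball is at least $C^{-1}a^{2n}$, whence $q(\theta)\geq C^{-1}a^{2n+2}$.
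\end{proof}

\begin{lemma}\label{lem:bianchi}
For $0<\ell\leq1/2$ we have
\begin{equation*}
\int_{\{\phi>\ell\}}\frac{T(Z,Z)}{\phi^2}\leq C\eps+\frac{4Q}{\ell^2}.
\end{equation*}
\end{lemma}

\begin{proof}
The tensor $G:=T-\frac12(\tr T)g$ is divergence free, by the contracted Bianchi identity, and $|G|\leq C\eps$. Fix a smooth $\chi:\R\to[0,1]$ which vanishes below $1/2$ and equals $1$ above $1$. Let $Y:=\chi(\phi/\ell)\nabla\phi/\phi$. By \eqref{eq:hess},
\begin{equation*}
\nabla Y=\chi(\phi/\ell)\,\frac{\tau\otimes\tau-\nabla\phi\otimes\nabla\phi}{\phi^2}+O(\phi^{-1})+O(\ell^{-2})\mathbf 1_{\{\phi\leq\ell\}}.
\end{equation*}
By Lemma \ref{lem:restrict},
\begin{equation*}
G(\tau,\tau)-G(\nabla\phi,\nabla\phi)=T(\nu,\nu)-T(Z,Z)+O(\eps\phi).
\end{equation*}
Since $\int_M\langle G,\nabla Y\rangle=0$, the estimates \eqref{eq:integrals} yield
\begin{equation*}
\int_M\chi(\phi/\ell)\frac{T(Z,Z)}{\phi^2}\leq C\eps+\int_M\chi(\phi/\ell)\frac{T(\nu,\nu)}{\phi^2}.
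\end{equation*}
The lemma follows because $T\geq0$ and $\phi\geq\ell/2$ on the support of the cut-off.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
If $Q=0$ then $\II=0$ and there is nothing to prove, so suppose that $Q>0$. We argue as in the Minkowski formulae of Hsiung \cite{Hsiung}, with $Z$ in place of a conformal field. On a page let $B:=\II-Hg$. Then $\tr B=-(n-2)H$, and the Codazzi equation gives $\dv B=\Ric(\nu,\cdot)=T(\nu,\cdot)$ on tangent vectors. On the boundary we have $B(\eta,\eta)=-\tr_N\II=0$, because $N$ is minimal. The divergence theorem for the field $B(Z,\cdot)$ therefore has no boundary term, and by \eqref{eq:pagehess} it gives
\begin{equation*}
(n-2)H\int_{P_\theta}\phi=-\int_{P_\theta}\left(T(\nu,Z)+\langle B,E\rangle\right).
\end{equation*}
Now $n\geq3$, $\int_{P_\theta}\phi\geq C^{-1}$ and $|B|\leq C|\II|$. Also $T(\nu,Z)^2\leq T(\nu,\nu)T(Z,Z)$, since $T\geq0$. Integrating over $\theta$ and using $f\geq C^{-1}\phi$, we find that
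\begin{equation*}
\int_0^{2\pi}|H|\,d\theta\leq C\int_M\frac{T(\nu,\nu)^{1/2}T(Z,Z)^{1/2}+\left(a+\eps\phi^{1/2}\right)|\II|}{\phi}.
\end{equation*}
We split this integral at $\phi=\ell$, where $\ell:=\eps^{-1/4}Q^{1/2}\leq C\eps^{1/4}$. The numerator is at most $C\eps$, so the inner region contributes at most $C\eps\ell$. On the outer region we use the Cauchy--Schwarz inequality, Lemma \ref{lem:bianchi} and \eqref{eq:integrals}. The result is
\begin{equation*}
\int_0^{2\pi}|H|\,d\theta\leq CQ^{1/2}\left(\eps^{3/4}+\left(\eps+\eps^{1/2}\right)^{1/2}+a\left(\log\frac1\ell\right)^{1/2}+\eps\right).
\end{equation*}
Since $\ell\geq Q^{1/2}$, Lemma \ref{lem:a} gives $a^2\log(1/\ell)\leq CQ^{1/(n+1)}\log(1/Q)$, which tends to zero. Hence $\int|H|\,d\theta=o(Q^{1/2})$. By Lemma \ref{lem:sup},
\begin{equation*}
\int_MH^2\leq C\max|H|\int_0^{2\pi}|H|\,d\theta=o(Q).\qedhere
\end{equation*}
\end{proof}

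\subsection{Codimension Two}

\begin{theorem}\label{th:main}
For each $n\geq3$ there exists $\delta_n>0$ with the following property. Suppose that $M$ is a closed connected Riemannian $n$-manifold with $\Ric\geq n-1$ and $\sec\leq1+\delta_n$, and that $V$ is a nonzero stationary integral $(n-2)$-varifold in $M$. Then
\begin{equation*}
\frac{|V|}{|M|}\geq\frac{n-1}{2\pi}=\frac{|\Sph^{n-2}|}{|\Sph^n|}.
\end{equation*}
If $M$ is simply connected and equality holds, then $V$ is a totally geodesic sphere $N$ of multiplicity one and the metric is a warped product as in Example \ref{ex:static}.
\end{theorem}

\begin{proof}
Passing to the universal cover multiplies $|V|$ and $|M|$ by the same finite number, so we may assume that $M$ is simply connected. If no $\delta_n$ works then there is a sequence of counterexamples satisfying \eqref{eq:standing}. By Lemma \ref{lem:compact}, equation \eqref{eq:deficit} and Proposition \ref{prop:absorb}, for large $j$ we have
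\begin{equation*}
0\geq2\pi|N|-(n-1)|M|\geq Q/2.
\end{equation*}
So equality holds and $Q=0$. It remains to derive the warped product structure, which will contradict the choice of the sequence.

The pages are totally geodesic, and so is $N$ by Lemma \ref{lem:a}. Their orthogonal trajectories identify the pages isometrically. The return map is an isometry of $P_0$ which fixes the boundary pointwise, so it is the identity. Thus $g=g_P+f^2d\theta^2$ with $g_P$ independent of $\theta$. By \eqref{eq:variation}, each $f(\cdot,\theta)$ is a positive Dirichlet eigenfunction of $g_P$ with eigenvalue $n-1$. These are all multiples of one function $\psi$, and a change of the parameter $\theta$ gives $g=g_P+\psi^2d\theta^2$.
\end{proof}

Denote by $W_2(M)$ the Almgren--Pitts width of $M$ in codimension two. This is the min-max value of volume over two-parameter families of mod $2$ cycles of dimension $n-2$ which sweep out the fundamental class. The standard examples of such families are the fibres of generic smooth maps from $M$ to $\R^2$ (see \cite{GromovFilling,Guth}).

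\begin{corollary}\label{cor:width}
Under the curvature conditions of Theorem \ref{th:main} we have $2\pi W_2(M)\geq(n-1)|M|$, with equality for the round sphere.
\end{corollary}

\begin{proof}
By the min-max theorem of Almgren and Pitts \cite{Almgren,Pitts}, the width is the mass of a nonzero stationary integral varifold, to which Theorem \ref{th:main} applies. On the round sphere, the largest fibre of a linear projection is a great sphere.
\end{proof}

\begin{remark}
Suppose that $\Ric(v,v)=n-1$ for some unit vector $v$, and that the sectional curvatures of planes containing $v$ are not all equal. For each $1\leq l\leq n-2$, the $l$ smallest eigenvalues of the curvature operator $R(\cdot,v)v$ on $v^\perp$ then have sum less than $l$. So every intermediate Ricci bound stronger than $\Ric\geq n-1$ fails with the spherical constant, and Theorem \ref{th:main} does not follow from comparison theorems which assume one.
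\end{remark}

\begin{example}\label{ex:cp}
Let $n=2l\geq4$ and give $\mathbb{CP}^l$ the metric with $1\leq\sec\leq4$. Then $\Ric=n+2$, while $|\mathbb{CP}^{l-1}|/|\mathbb{CP}^l|=n/2\pi$. After rescaling so that $\Ric=n-1$, the hyperplane violates \eqref{eq:main} by the factor $n/(n+2)$. So in even dimensions Theorem \ref{th:main} requires $1+\delta_n<4(n-1)/(n+2)$.
\end{example}

\subsection{Higher Codimension}

\begin{theorem}\label{th:higher}
Suppose that $3\leq k\leq n-2$. There are metrics on $\Sph^n$, arbitrarily close to $g_0$ in $C^\infty$, with $\Ric>n-1$ and the following properties. The great sphere $N=\Sph^{n-k}$ is totally geodesic, it is the largest fibre of a linear projection $\Sph^n\to\R^k$, and it violates \eqref{eq:problem}.
\end{theorem}

\begin{proof}
Set $p:=k-1\geq2$ and $m:=n-k\geq2$. With $s=\sin r$ and $c=\cos r$ we have $g_0=dr^2+s^2g_{\Sph^p}+c^2g_{\Sph^m}$ and $N=\{r=0\}$. A symmetric tensor invariant under $O(k)\times O(m+1)$ has three eigenvalues $T_0,T_1,T_2$, corresponding to the three summands.

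We first prescribe the variation of the Ricci tensor. Choose a smooth function $T_0\geq0$, not identically zero, with compact support in the open subinterval of $(0,\pi/2)$ on which $(m-1)\tan^2r>p$. Set $T_1:=0$ and
\begin{equation*}
mT_2(r):=T_0(r)+\frac{2}{\cos^2r}\int_r^{\pi/2}\left((m-1)\tan x-p\cot x\right)T_0(x)\cos^2x\,dx.
\end{equation*}
The resulting tensor $T$ is nonnegative. It vanishes near $r=\pi/2$ and is a constant multiple of $g_{\Sph^m}$ near $r=0$, so it is smooth. Differentiating the definition of $T_2$ gives
\begin{equation*}
T_0'+p(\cot r)T_0-m(\tan r)(T_0-T_2)=\tfrac12(T_0+mT_2)',
\end{equation*}
which says that $b(T)=0$, where $b:=\dv-\frac12d\tr$.

Let $\Delta_L$ be the Lichnerowicz Laplacian of $g_0$. On trace-free tensors it equals $\nabla^*\nabla+2n$. On multiples of $g_0$ it is the nonnegative scalar Laplacian, whose spectrum $0,n,2n+2,\ldots$ omits $2(n-1)$. So there is a unique smooth $h$ with $\frac12\Delta_Lh-(n-1)h=T$, and $h$ is invariant. The operator $b$ intertwines $\Delta_L$ with the Hodge Laplacian, so $b(h)$ satisfies the eigenvalue equation with eigenvalue $2(n-1)$. An invariant one-form is exact, and hence $b(h)=0$. By the linearization formula for the Ricci tensor \cite[Theorem 1.174]{Besse}, the derivative of $\Ric-(n-1)g$ along $g_0+th$ at $t=0$ is therefore $T$.

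We next compute the variation of the volume ratio. Using distance from $N$ as the radial coordinate, write $g_0+th=dr^2+v_t^2g_{\Sph^p}+w_t^2g_{\Sph^m}$. Let $\beta$ and $\sigma$ be the derivatives at $t=0$ of $\log v_t$ and $\log(v_t^pw_t^m)$. They are smooth at $r=0$, where $\beta=0$. Near $r=\pi/2$ the functions $\beta$ and $\beta'$ are bounded, while $\sigma=O(c^{-1})$ and $\sigma'=O(c^{-2})$, so this endpoint contributes nothing to the integrations by parts below. Let $\mu$ be the probability density on $(0,\pi/2)$ proportional to $s^pc^m$, and put
\begin{equation*}
F(r):=\int_r^{\pi/2}\mu,\qquad\Psi(r):=\int_r^{\pi/2}\frac{\mu}{s^2}.
\end{equation*}
Differentiation shows that
\begin{equation}\label{eq:FPsi}
(n-1)F=(p-1)\Psi+\mu\cot r,
\end{equation}
and in particular $\Psi(0)=(n-1)/(p-1)$. The derivative of $\log(|N|/|M|)$ at $t=0$ is
\begin{equation*}
U:=\sigma(0)-\bar\sigma=-\int\sigma'F,\qquad\bar\sigma:=\int\sigma\mu.
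\end{equation*}
The Ricci curvature in the directions of $\Sph^p$ is $(p-1)v_t^{-2}-\triangle\log v_t$, where $\triangle$ now denotes the ambient Laplacian. The second term has integral zero, because $p\geq2$. Since $T_1=0$, the mean of $v_t^{-2}$ over $M$ is stationary at $t=0$. That is,
\begin{equation}\label{eq:angular}
0=\int(\sigma-\bar\sigma-2\beta)\frac{\mu}{s^2}=\Psi(0)U+\int(\sigma'-2\beta')\Psi.
\end{equation}
The radial Ricci curvature is $-pv_t''/v_t-mw_t''/w_t$, whose derivative is
\begin{equation*}
T_0=-\sigma''+2\sigma'\tan r-\frac{2p\beta'}{sc}.
\end{equation*}
Multiplying by $sc\Psi$, integrating by parts and then using \eqref{eq:angular} and \eqref{eq:FPsi}, we obtain
\begin{align*}
\int sc\,\Psi T_0&=\int\sigma'(\Psi-\mu\cot r)-2p\int\beta'\Psi\\
&=-(n-1)\int\sigma'F-p\Psi(0)U=-\frac{n-1}{p-1}U.
\end{align*}
Thus $U<0$.

Finally, replace $h$ by $h-\zeta g_0$ with $\zeta>0$ small. This adds $(n-1)\zeta g_0$ to $T$, making it positive definite, and adds $k\zeta/2$ to $U$, which remains negative. For small $t>0$ the metric $g_0+th$ therefore has $\Ric>n-1$ and violates \eqref{eq:problem}. The sphere $N$ is the fixed set of $O(k)$, so it is totally geodesic. In the original coordinates, the fibres of the projection to $\R^k$ are round spheres of squared radius $c^2(1+th_2(r))$, where $h_2(r)=h_2(0)+O(s^2)$ is an eigenvalue of $h$. For small $t$ this is largest at $r=0$.
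\end{proof}

\subsection{Further Questions}

We expect that $2\pi W_2(M)\geq(n-1)|M|$ whenever $\Ric\geq n-1$. The hyperplane in Example \ref{ex:cp} is not a boundary, so it does not contradict this. Proposition \ref{prop:identity} holds in any metric, but we have used pinching both to construct the pages and to control their mean curvature, and a proof of the general inequality would need a replacement for both steps. Closed geodesics in dimension $n\geq4$ are covered by neither Theorem \ref{th:main} nor Theorem \ref{th:higher}.

\end{document}
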